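\documentclass[10pt,twocolumn,amsmath,amssymb,aps,pra,secnumarabic,%
    nofootinbib]{revtex4-1}
\usepackage{mathptmx,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Thm}[1]{Theorem~\ref{#1}}
\newcommand{\Lem}[1]{Lemma~\ref{#1}}
\newcommand{\Sec}[1]{Section~\ref{#1}}

\begin{document}

\title{Identifying lens spaces with two real numbers and a cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Kuperberg's theorem that the parameters of an
oriented lens space $L(n,k)$ can be found from any triangulation in
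deterministic polynomial time.  We obtain $k$ from a closed formula in one
cup product and the absolute values of two Reidemeister torsions.  Neither
the sign nor the phase of the torsion is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Lens spaces were classified by Reidemeister \cite{Reidemeister}, but his
method does not immediately give a fast way to name one that is presented
by a triangulation.  The method uses the $n$th cyclotomic field, where $n$
is the order of the fundamental group, and $n$ can be exponential in the
number of tetrahedra \cite[Sec.~2]{Kuperberg}.  Kuperberg overcame this
obstacle, and the purpose of this article is to simplify the proof of
his theorem.

\begin{theorem}[Kuperberg \cite{Kuperberg}]
There is a deterministic algorithm which takes a triangulation with $t$
tetrahedra of a closed, oriented 3-manifold $M$, promised to be a lens
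space, and which in time polynomial in $t$ returns $n$ and $k$ such that
$M \cong L(n,k)$ as oriented manifolds.
\label{th:main}
\end{theorem}

Lackenby and Schleimer \cite{LS} have shown that checking the promise is
in $\NP$.  They also name lens spaces, and all other elliptic manifolds,
in the class $\FNP$.  That method needs a certificate, so it does not give
another proof of \Thm{th:main}.

To fix conventions, let $\zeta = \exp(2\pi i/n)$ and let
$k \in (\Z/n)^\times$.  Then $L(n,k)$ is the quotient of the unit sphere
$S^3 \subset \C^2$, oriented as the boundary of the ball, by the group
generated by
\[ g(w_1,w_2) = (\zeta w_1, \zeta^k w_2). \]
(The other orientation convention replaces $k$ by $-k$.)  Exchanging $w_1$
and $w_2$ shows that $L(n,k) \cong L(n,1/k)$ as oriented manifolds, so
either of $k^{\pm 1}$ is a correct answer.

The idea of the proof is as follows.  A generator of $H^1(M;\Z/n)$ takes
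values $a$ and $b$ on the two core circles of $M$, and $k = a/b$.  A cup
product yields $\lambda = ab \in \Z/n$ in exact integer arithmetic.  Since
\[ k = a^2/\lambda \qquad 1/k = b^2/\lambda, \]
it is then enough to find just one of $a$ and $b$, and only up to sign.
For this we need only the absolute value of the Reidemeister torsion,
\[ T(z) = |1-z^a|\,|1-z^b|, \]
at $z = \zeta$ and $z = \zeta^2$.  Indeed, if
\begin{equation}
x \defeq \frac{T(\zeta)}4 \qquad
y \defeq \frac{T(\zeta^2)}{4T(\zeta)},
\label{e:xy}
\end{equation}
then the addition law for the cosine will show that
\begin{equation}
m \defeq \frac{n}{2\pi}\bigl(\arccos(y-x) + \arccos(y+x)\bigr)
\label{e:m}
\end{equation}
is an integer congruent to $\pm a$ or $\pm b$.  Thus
\[ M \cong L(n,m^2/\lambda). \]

Two ideas here come from Kuperberg's proof.  One is to evaluate torsion
numerically in $\C$.  The other is to divide its value at $\zeta^2$ by its
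value at $\zeta$ and then form a sum and a difference; this is the start of
a calculation that he credits to an answer on
MathOverflow\footnote{\url{http://mathoverflow.net/questions/215852}}.
However, he works with the full torsion $\zeta^c(1-\zeta^a)(1-\zeta^b)$.
Its sign carries the orientation of $M$, and has to be normalized using the
torsion of a second, augmented complex.  Its phase contains a third unknown
$c$, and he separates the unknowns using three evaluations, four auxiliary
functions, two complex quadratic equations, and complex logarithms.  Our
contribution is to observe that the cup product makes both the sign and the
phase unnecessary, so that all of this can be replaced by \eqref{e:m}.
Moreover, the absolute value is a ratio of determinants of Laplacians, as
in Ray and Singer \cite[Prop.~1.7]{RS}.  So the algorithm also does not
collapse the triangulation to a smaller cell complex, or select an adapted
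basis.  In exchange we need two short lemmas, \ref{l:cup} and
\ref{l:lower}.  The invariants themselves are classical, and we include
their values on lens spaces with proofs.

\section{The cup product}
\label{s:cup}

In this section and the next, $M$ is identified with $L(n,k)$ by an
orientation-preserving homeomorphism, and $n \ge 3$.  We suppose that $M$
is a simplicial complex with ordered vertices, and we list the vertices of
each simplex in increasing order.  We fix an integer cochain
$\omega \in C^1(M;\Z)$ whose reduction mod $n$ is a cocycle that generates
$H^1(M;\Z/n)$.

Let $P_j = (\zeta^j,0)$ and $Q_j = (0,\zeta^j)$.  The arcs $[P_0,P_1]$ and
$[Q_0,Q_1]$ in $S^3$ project to the \emph{core circles} $K_1$ and $K_2$.
These represent the generators $g$ and $h$ of $\pi_1(M) \cong \Z/n$, where
$h^k = g$.  Therefore the values $a$ and $b$ of $[\omega]$ on $K_1$ and
$K_2$ satisfy
\begin{equation}
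a,b \in (\Z/n)^\times \qquad a = kb.
\label{e:ab}
\end{equation}

The integer cocycle $\eta = \delta\omega/n$ represents the Bockstein of
$[\omega]$.  So the residue
\[ \lambda \defeq \langle [\omega] \smile [\eta], [M] \rangle \in \Z/n \]
depends only on the oriented manifold $M$ and the class
$[\omega] \in H^1(M;\Z/n)$.  It is the cohomological version of Seifert's
linking form \cite{Seifert}; compare \cite[Sec.~3.E]{Hatcher}.  Explicitly,
\begin{equation}
\lambda = \sum_{[v_0,v_1,v_2,v_3]} \pm\, \omega(v_0,v_1)\,\eta(v_1,v_2,v_3),
\label{e:cup}
\end{equation}
where each tetrahedron is signed according to the orientation of $M$.

\begin{lemma}
$\lambda = ab$.
\label{l:cup}
\end{lemma}

\begin{proof}
We can evaluate \eqref{e:cup} in any $\Delta$-complex structure on
$L(n,k)$, with any integer cochain $\omega$ that represents the given class.
The sphere $S^3$ is the join of its two coordinate circles, so it is
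triangulated by the tetrahedra $[P_i,P_{i+1},Q_j,Q_{j+1}]$.  Each of them is
positively oriented, because its vertices are a positive basis of $\R^4$.
They descend to a $\Delta$-complex structure on $L(n,k)$ with $n$
tetrahedra $[P_0,P_1,Q_j,Q_{j+1}]$.  All of these have the front edge $K_1$,
while their back faces $[P_1,Q_j,Q_{j+1}]$ add up to a chain $D$ with
$\del D = nK_2$.  Hence
\[ \lambda = \omega(K_1)\,\eta(D) = \omega(K_1)\,\omega(K_2) = ab.
    \qedhere \]
\end{proof}

\section{Absolute Reidemeister torsion}
\label{s:torsion}

Let
\[ 0 \to C_3 \xrightarrow{\del_3} C_2 \xrightarrow{\del_2} C_1
    \xrightarrow{\del_1} C_0 \to 0 \]
be an acyclic complex of finite-dimensional complex vector spaces with given
bases, which we declare to be orthonormal.  If $B_j$ is a basis of a
complement to $\ker \del_j$, then $(\del B_{j+1},B_j)$ is a basis of $C_j$.
The absolute value of the Reidemeister torsion is
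\[ T \defeq \prod_{j=0}^3 |\det(\del B_{j+1},B_j)|^{(-1)^j}, \]
and it does not depend on the choice of the $B_j$ \cite{Milnor}.

Take $B_j$ to be an orthonormal basis of $(\ker \del_j)^\perp$.  Then
$T = \sigma_1\sigma_3/\sigma_2$, where $\sigma_j$ is the product of the
non-zero singular values of $\del_j$.  By acyclicity, the Laplacians
\[ L_0 = \del_1\del_1^* \qquad L_1 = \del_1^*\del_1 + \del_2\del_2^*
    \qquad L_3 = \del_3^*\del_3 \]
have determinants $\sigma_1^2$, $\sigma_1^2\sigma_2^2$, and $\sigma_3^2$.
Therefore
\begin{equation}
T = \det L_0 \, \sqrt{\frac{\det L_3}{\det L_1}}.
\label{e:laplace}
\end{equation}

Now let $X$ be a finite, connected CW complex and let
$\chi:\pi_1(X) \to \mathrm{U}(1)$ be a character.  The twisted chain complex
$C_*(\tilde{X}) \otimes_\chi \C$ has a basis given by one lift of each cell
to the universal cover $\tilde{X}$.  We use the standard invariance theorem:
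Whether this complex is acyclic, and if so the absolute value of its torsion,
depend only on the pair $(X,\chi)$ up to homeomorphism \cite{Milnor,Chapman}.

We apply this to $M$ and the character $\chi = z^{[\omega]}$, where
$z^n = 1$.  If we use the simplices of $M$, then the twisted boundary map is
\begin{multline}
\del[v_0,\dots,v_j] = z^{\omega(v_0,v_1)}[v_1,\dots,v_j] \\
    + \sum_{i=1}^j (-1)^i [v_0,\dots,\hat{v}_i,\dots,v_j].
\label{e:twist}
\end{multline}

\begin{lemma}[Reidemeister \cite{Reidemeister}]
If $z^n = 1$ and $z \ne 1$, then the complex \eqref{e:twist} is acyclic, and
the absolute value of its torsion is
\[ T(z) = |1-z^a|\,|1-z^b|. \]
\label{l:torsion}
\end{lemma}

\begin{proof}
By invariance, we can use the cell structure on $L(n,k)$ with four cells
\cite[Ex.~2.43]{Hatcher}.  They lift to the point $e_0 = P_0$, the arc
$e_1 = [P_0,P_1]$, the disk $e_2 = \{w_2 \in \R_{\ge 0}\}$, and the lens
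$e_3$ between $e_2$ and $he_2$.  With suitable orientations,
\begin{gather*}
\del e_1 = (g-1)e_0 \qquad \del e_3 = (h-1)e_2 \\
\del e_2 = (1+g+\dots+g^{n-1})e_1.
\end{gather*}
The character sends $g$ to $z^a$ and $h$ to $z^b$, and neither value is $1$
because $a$ and $b$ are units.  So $\del_1 = z^a-1$ and $\del_3 = z^b-1$ are
non-zero, while $\del_2 = 0$.
\end{proof}

\section{Proof of \Thm{th:main}}
\label{s:proof}

We rely on three standard algorithms.

\begin{theorem}
Each of the following takes deterministic polynomial time, with integers
written in binary.
\begin{enumerate}
\item \textup{(Kannan-Bachem \cite{KB})} Given an integer matrix $A$, find
unimodular matrices $U$ and $V$ such that $UAV$ is in Smith normal form.
\item \textup{(Edmonds \cite{Edmonds})} Given a square rational matrix, find
its determinant.
\item \textup{(See Brent \cite{Brent})} Given a rational number $r \ge 0$,
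and given $p$ in unary, find $\sqrt{r}$, $\cos \pi r$, and $\sin \pi r$ to
within $2^{-p}$.
\end{enumerate}
\label{th:tools}
\end{theorem}

The second algorithm extends to matrices $A+iB$ over $\Q(i)$, for instance by
interpolating the polynomial $\det(A+sB)$ from integer values of $s$.

Given $M$, we take its second barycentric subdivision to obtain a simplicial
complex, and we order the vertices arbitrarily.  Let $N = O(t)$ be the total
number of simplices.

We find both $n$ and $\omega$ from the Smith normal form $U\delta V$ of the
coboundary $\delta:C^1(M;\Z) \to C^2(M;\Z)$.  The torsion subgroup of its
cokernel is $H^2(M;\Z) \cong \Z/n$, so the non-zero diagonal entries are
$1,\dots,1,n$.  This gives us $n$, and shows that $\log n$ is polynomially
bounded in $t$.  If $n \le 2$, then we return $k=1$.  Otherwise, let $\omega$
be the column of $V$ that corresponds to the entry $n$.  Then
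$\delta\omega = n\eta$, where $\eta$ is the matching column of $U^{-1}$ and
has order $n$ in the cokernel.  Since the Bockstein of $[\omega]$ has order
$n$, the class $[\omega]$ generates $H^1(M;\Z/n) \cong \Z/n$, as required
in \Sec{s:cup}.  We then compute $\lambda$ from \eqref{e:cup}.

Next we evaluate \eqref{e:laplace} numerically for the complex
\eqref{e:twist}.  Since we will divide by determinants, we first check that
they are not too small.  The argument is a fragment of the Cauchy-Binet
proof of Forman's matrix-tree theorem \cite{Forman,Kenyon}.

\begin{lemma}
If $z^n = 1$ and $z \ne 1$, then each of $\det L_0$, $\det L_1$, and
$\det L_3$ is at least $n^{-6N}/16$.
\label{l:lower}
\end{lemma}

\begin{proof}
Let $A$ be $\del_1^*$ or $\del_3$.  It is injective by \Lem{l:torsion}.  An
edge has two ends and a triangle lies in two tetrahedra, so each row of $A$
has exactly two non-zero entries, and these are $2n$th roots of unity.
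Choose rows of $A$ that form an invertible square matrix $Y$.  By the
Cauchy-Binet formula, $\det A^*A \ge |\det Y|^2$.

If a column of $Y$ has just one non-zero entry, then delete the row and
column of that entry.  This preserves $|\det Y|$, and the remaining rows keep
their two entries.  When no such column is left, counting shows that every
column also has exactly two non-zero entries.  Up to permutations, $Y$ is
then a direct sum of at most $N$ blocks, in each of which the non-zero
entries form a single cycle.  The determinant of such a block is a non-zero
sum of two $2n$th roots of unity, so its absolute value is at least
$2\sin(\pi/2n) \ge 1/n$.

Thus $\det L_0$ and $\det L_3$ are at least $n^{-2N}$.  The bound for
$\det L_1$ follows from \eqref{e:laplace}, because $T(z) \le 4$.
\end{proof}

\begin{lemma}
For $z = \zeta$ or $z = \zeta^2$, we can compute $T(z)$ with relative error
$O(2^{-p})$ in time polynomial in $t$ and $p$.  The implied constant is
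absolute.
\label{l:approx}
\end{lemma}

\begin{proof}
Each $L_j$ has at most $N$ rows, and each entry is an explicit sum of at
most $N$ roots of unity of order dividing $2n$.  Approximate the entries in
$\Q(i)$ to within
\[ \epsilon = 2^{-p}\,n^{-6N}\,(N+1)^{-2N}/16, \]
which takes $O(p+N\log(nN))$ bits each, and compute the resulting
determinant exactly.  The expansion of $\det L_j$ has at most $N!$ terms, and
each one changes by at most $N(N+1)^{N-1}\epsilon$.  So the total error is
at most $(N+1)^{2N}\epsilon$, which is at most $2^{-p}\det L_j$ by
\Lem{l:lower}.  Formula \eqref{e:laplace} uses one product, one quotient, and
one square root, and these increase relative errors by a bounded factor.
\end{proof}

It remains to justify formula \eqref{e:m} and evaluate it.  Represent $a$
and $b$ by integers with $0 < |a|,|b| < n/2$, which is possible because they
are units and $n \ge 3$.  The angles $\alpha = \pi|a|/n$ and
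$\beta = \pi|b|/n$ are acute, so \Lem{l:torsion} says that
\[ T(\zeta) = 4\sin\alpha\,\sin\beta \qquad
    T(\zeta^2) = 4\sin 2\alpha\,\sin 2\beta. \]
The numbers in \eqref{e:xy} are therefore $x = \sin\alpha\,\sin\beta$ and
$y = \cos\alpha\,\cos\beta$, and
\[ y-x = \cos\frac{\pi s}n \qquad y+x = \cos\frac{\pi d}n, \]
where
\[ s = |a|+|b| \qquad d = \bigl||a|-|b|\bigr| \]
are integers between $0$ and $n$.

The sequence $\cos(\pi j/n)$ with $0 \le j \le n$ decreases in steps of
\[ 2\sin\frac{(2j+1)\pi}{2n}\,\sin\frac{\pi}{2n} \ge \frac2{n^2}. \]
So each difference $y \pm x - \cos(\pi j/n)$ is either zero or at least
$2/n^2$ in absolute value.  Since $0 < x,y < 1$, \Lem{l:approx} with
$p = 2\log_2 n + O(1)$ lets us compute this difference with error less than
$1/n^2$, and thus decide whether it is positive, negative, or zero.  Binary
search on $j$ now finds $s$ and $d$ exactly in $O(\log n)$ comparisons.  We
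obtain
\[ m = \frac{s+d}2 = \max(|a|,|b|). \]
By \Lem{l:cup} and \eqref{e:ab}, $\lambda$ is a unit in $\Z/n$, and
$m^2/\lambda$ is either $a/b = k$ or $b/a = 1/k$.  We compute this residue
with the Euclidean algorithm and return it together with $n$.  This proves
\Thm{th:main}.

\begin{remark}
For example, let $M = L(7,2)$, and suppose that $\omega$ has $a = -1$ and
$b = 3$.  The algorithm finds $\lambda = 4$, $T(\zeta) \approx 1.6920$, and
$T(\zeta^2) \approx 1.3569$.  Then $y-x \approx -0.2225$ and
$y+x \approx 0.6235$, so that $s = 4$, $d = 2$, and $m = 3$.  The output is
$9/4 = 4 \in \Z/7$, which is the inverse of $2$.
\end{remark}

\end{document}
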